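\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
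\DeclareMathOperator{\reg}{reg}

\title[Point configurations on hypersurfaces]{Point configurations on hypersurfaces\\via the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14M12, 14N20, 13C40, 13D02}
\keywords{Determinantal variety, point configuration, hypersurface, normality, Koszul complex.}

\begin{document}

\begin{abstract}
Caminata, Moon, and Schaffler proved that the determinantal scheme of $n$-tuples of points contained in a degree $d$ hypersurface of $\PP^r$, $r\geq2$, is irreducible, Cohen--Macaulay, and normal. We give a short proof over any field. A dimension count shows that the incidence scheme is a normal complete intersection. Its Koszul complex, used as in Kempf's work, shows that its ring of global functions is the determinantal ring. The whole theorem follows from these two facts.
\end{abstract}

\maketitle

\section{Introduction}

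This paper concerns the parameter space
\[
X_{r,d,n}:=\{(p_1,\ldots,p_n)\in(\PP^r)^n\mid \text{some degree $d$ hypersurface contains all $p_i$}\}.
\]
Put $b:=\binom{r+d}{d}$. Evaluating the monomials of degree $d$ at the $n$ points gives a $b\times n$ matrix $\bM_{r,d,n}$, and $X_{r,d,n}$ is the locus where its rank is less than $b$. Our aim is a simpler proof of the main theorem of Caminata, Moon, and Schaffler \cite{CMS23}.

\begin{theoremletter}[Theorem~\ref{thm:ring} and Section~\ref{ssec:conclusion}]\label{thm:main}
Let $r\geq2$ and $d,n\geq1$. Over any field, the scheme $X_{r,d,n}$ defined by the $b\times b$ minors of $\bM_{r,d,n}$ is geometrically integral, Cohen--Macaulay, and normal. It equals $(\PP^r)^n$ for $n<b$, and it has dimension $b-1+n(r-1)$ for $n\geq b$.
\end{theoremletter}

We prove these properties for the multihomogeneous coordinate ring, so they also hold where some of the coordinate vectors vanish.

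\subsection{Earlier proofs}

The argument in \cite{CMS23} uses the incidence scheme of pairs consisting of a hypersurface and $n$ points on it. This scheme is shown to be irreducible by flatness and induction, and generically reduced by the smoothness of a general hypersurface. A local inverse shows that it is birational to $X_{r,d,n}$. The theorem of Hochster and Eagon \cite{HE71} then gives the Cohen--Macaulay property, and hence reducedness. Normality takes three more steps: a codimension bound for configurations on more than one hypersurface, a lemma on non-reduced hypersurfaces, and a criterion for a point of $X_{r,d,n}$ to be smooth.

Agostini, Ramesh, and Shen \cite[Section~2]{ARS25} replace the induction by a dimension count, and extend the argument to linear systems on smooth complex varieties. Alstad, Duff, and Katzman \cite{ADK26} treat Segre varieties in a similar way, obtaining generic reducedness from an explicit smooth point. These two arguments give integrality and the Cohen--Macaulay property, but not normality. Both quote the theorem that determinantal loci of expected codimension are Cohen--Macaulay.

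\subsection{Global functions on the incidence scheme}

Let $R/I$ be the ring defined by the maximal minors of $\bM_{r,d,n}$, and let $\cU$ be the incidence scheme, formed with vectors in place of points. We prove two lemmas:
\begin{enumerate}
\item $\cU$ is a normal complete intersection.
\item $\rH^0(\cO_\cU)=R/I$, and this module has a free resolution of length $n-b+1$.
\end{enumerate}
Global functions on a normal scheme form a normal ring. The ring $R/I$ has no nontrivial idempotents because of its grading, so it is a domain. The resolution shows that it is Cohen--Macaulay.

Thus irreducibility and reducedness need no separate proof. We never use birationality, and we never look at the singular points of $X_{r,d,n}$ or at configurations on several hypersurfaces. We use neither Bertini's theorem nor any theorem on determinantal ideals.

The method for (2) is due to Kempf \cite{Kem73}, and it is a known way to construct the complex of Eagon and Northcott \cite{EN62}; see \cite{Wey03,Gud14}. Bath and Musta\c{t}\u{a} \cite[Section~3]{BM26} use it to pass rational singularities from an incidence scheme to a determinantal hypersurface already known to be reduced. As for (1), the computation of $\dim\cU$ is the one in \cite{ARS25}. The normality of the projective incidence scheme is remarked in \cite[Section~4.3]{CMS23}, after the main theorem has been proved. Our contribution is to observe that (1) has a direct proof, and that Kempf's method turns it into all of Theorem~\ref{thm:main}. Both lemmas are proved in full below.

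\subsection{Structure of the paper}

Section~\ref{sec:equations} fixes notation, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. The remaining sections are complements. In Section~\ref{sec:singularities} we recover the smoothness criterion of \cite{CMS23}, and in Section~\ref{sec:examples} we apply the same proof to the rings of \cite{ADK26}.

\subsection*{Conventions}

The base field $\Bbbk$ is arbitrary. Cohomology in negative degrees is zero. Besides dimension theory and the Jacobian criterion, Section~\ref{sec:proof} uses the following textbook facts.
\begin{itemize}
\item[(F1)] In a regular local ring, $n$ elements generating an ideal of height $n$ form a regular sequence. The quotient is Cohen--Macaulay and is resolved by their Koszul complex \cite[Theorems~16.5, 17.3, 17.4]{Mat86}.
\item[(F2)] A Cohen--Macaulay scheme that is regular in codimension one is normal \cite[Theorem~23.8]{Mat86}.
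\item[(F3)] Let $R$ be Noetherian and $b\geq2$. On $\PP^{b-1}_R$, coherent sheaves have no cohomology above degree $b-1$. For $i\geq1$, the module $\rH^q(\cO(-i))$ is zero if $q\neq b-1$, and is free of rank $\binom{i-1}{b-1}$ if $q=b-1$ \cite[Chapter~III, Theorems~4.5, 5.1]{Har77}.
\item[(F4)] A nonzero finitely generated module $E$ over a regular local ring of dimension $N$ satisfies $\depth E+\pd E=N$ \cite[Theorems~19.1, 19.2]{Mat86}.
\end{itemize}

\section{The parameter space and its equations}\label{sec:equations}

For $1\leq i\leq n$, let $x_i=(x_{i,0},\ldots,x_{i,r})$ be a vector of variables. Let $R:=\Bbbk[x_1,\ldots,x_n]$, a polynomial ring in $N:=n(r+1)$ variables. The index $\alpha$ runs over the $b$ exponent vectors of the monomials of degree $d$ in $r+1$ variables.

\begin{definition}
The \emph{multi-Veronese matrix} of \cite{CMS23} is the $b\times n$ matrix $\bM_{r,d,n}:=(x_i^\alpha)_{\alpha,i}$. We write $I\subseteq R$ for the ideal of its $b\times b$ minors, and $X_{r,d,n}\subseteq(\PP^r)^n$ for the subscheme defined by $I$.
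\end{definition}

A form $F=\sum_\alpha a_\alpha T^\alpha$ in $T_0,\ldots,T_r$ vanishes at every point of $\bp=(p_1,\ldots,p_n)$ exactly when the row vector $(a_\alpha)$ annihilates $\bM_{r,d,n}(\bp)$. A nonzero such $F$ exists exactly when this matrix has rank less than $b$. So the scheme $X_{r,d,n}$ has the points described in the introduction.

If $n<b$, then $I=0$ and Theorem~\ref{thm:main} is clear. From here on we assume $n\geq b$ and $r\geq2$, and we put $c:=n-b+1$. Note that
\[
N-c=b-1+nr.
\]

\begin{definition}
Let $P:=\operatorname{Proj}R[a_\alpha]=\PP^{b-1}\times(\Aff^{r+1})^n$. The \emph{incidence scheme} $\cU\subseteq P$ is the zero scheme of the $n$ sections
\[
F(x_i)=\sum_\alpha a_\alpha x_i^\alpha\in\rH^0(\cO_P(1)),\qquad 1\leq i\leq n.
\]
\end{definition}

\section{Normality and the Cohen--Macaulay property}\label{sec:proof}

\subsection{The incidence scheme}

\begin{lemma}\label{lem:normal}
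The scheme $\cU$ is normal, of pure dimension $N-c=\dim P-n$.
\end{lemma}

\begin{proof}
We count dimensions over $\overline{\Bbbk}$. The fiber of $\cU$ over any $[F]\in\PP^{b-1}$ is $V(F)^n$, where $V(F)\subseteq\Aff^{r+1}$ has dimension $r$. Hence $\dim\cU\leq b-1+nr=\dim P-n$. Since $\cU$ is cut out by $n$ equations, every component has exactly this dimension, and $\cU$ is Cohen--Macaulay by (F1).

The derivatives of the equations with respect to $x_1,\ldots,x_n$ form a block diagonal matrix with blocks $\nabla F(x_i)$. So $\cU$ is smooth wherever all $\nabla F(x_i)$ are nonzero. Consider
\[
\Sigma:=\{([F],y)\in\PP^{b-1}\times\Aff^{r+1}\mid F(y)=0,\ \nabla F(y)=0\}.
\]
Each $y\neq0$ imposes $r+1$ independent linear conditions on $F$. Indeed, in coordinates where $y=(1,0,\ldots,0)$, they say that the coefficients of $T_0^{d-1}T_j$ vanish for $0\leq j\leq r$. Thus the part of $\Sigma$ with $y\neq0$ has dimension at most $b-1$. So does the part with $y=0$, which lies in $\PP^{b-1}\times\{0\}$.

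The locus in $\cU$ where $\nabla F(x_i)=0$ maps to $\Sigma$ with fibers $V(F)^{n-1}$. Its dimension is therefore at most
\[
b-1+(n-1)r=\dim\cU-r.
\]
As $r\geq2$, the scheme $\cU$ is normal by (F2).
\end{proof}

\subsection{The Koszul complex}

\begin{lemma}\label{lem:sections}
The natural map $R\to\rH^0(\cO_\cU)$ is surjective with kernel $I$, and $\pd_R(R/I)\leq c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal} and (F1), the Koszul complex of $F(x_1),\ldots,F(x_n)$ resolves $\cO_\cU$. Its terms are $\cK_i=\cO_P(-i)^{\oplus\binom{n}{i}}$. Break it into exact sequences
\begin{equation}\label{eq:koszul}
0\to\cB_{i+1}\to\cK_i\to\cB_i\to0,\qquad 1\leq i\leq n,
\end{equation}
where $\cB_1$ is the ideal sheaf of $\cU$ and $\cB_{n+1}=0$. The kernel of $R=\rH^0(\cO_P)\to\rH^0(\cO_\cU)$ is $J:=\rH^0(\cB_1)$.

By (F3), the sheaves $\cK_1,\ldots,\cK_{b-1}$ have no cohomology, so
\[
\rH^q(\cB_1)\cong\rH^{q+b-1}(\cB_b)\qquad\text{for all }q\in\mathbb{Z}.
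\]
The left side vanishes for $q<0$, and the right side vanishes for $q>0$. In particular $\rH^1(\cB_1)=0$, which proves surjectivity. It also follows that $\cB_b$ has cohomology only in degree $b-1$, where it is $J$.

If $\cB_i$ has cohomology only in degree $b-1$, then so does $\cB_{i+1}$, by \eqref{eq:koszul} and (F3). Hence $\rH^{b-1}$ preserves the exactness of \eqref{eq:koszul} for all $i\geq b$. Splicing gives a resolution by free $R$-modules
\[
0\to\rH^{b-1}(\cK_n)\to\cdots\to\rH^{b-1}(\cK_b)\to J\to0.
\]
Therefore $\pd_R(R/J)\leq n-b+1=c$.

It remains to show that $J=I$. Give degree $1$ to the $x_{i,j}$, degree $0$ to the $a_\alpha$, and degree $di$ to the standard basis elements of $\cK_i$. The Koszul differentials preserve degrees. Computing cohomology with the \v{C}ech cover $\{a_\alpha\neq0\}$, we see that all the maps above do as well. The module $\rH^{b-1}(\cO_P(-b))$ is generated by the class of $\prod_\alpha a_\alpha^{-1}$, which has degree $0$. Hence $J$ is generated by $\binom{n}{b}$ forms of degree $db$. In other words, $J$ is generated by $J_{db}$, and $\dim_\Bbbk J_{db}\leq\binom{n}{b}$.

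Let $\Delta$ be a maximal minor of $\bM_{r,d,n}$. By Cramer's rule, $a_\alpha\Delta\in(F(x_1),\ldots,F(x_n))$ for every $\alpha$, so $\Delta\in J_{db}$. The $b!$ terms in the expansion of $\Delta$ are distinct monomials, and each of them determines the set of columns of $\Delta$. So the $\binom{n}{b}$ maximal minors are linearly independent. They therefore span $J_{db}$, and $J=I$.
\end{proof}

\subsection{Proof of the main theorem}\label{ssec:conclusion}

\begin{theorem}\label{thm:ring}
The ring $R/I$ is a normal Cohen--Macaulay domain of dimension $N-c$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sections}, $\rH^0(\cO_\cU)=R/I$. This ring is nonnegatively graded with $\Bbbk$ in degree zero, so its only idempotents are $0$ and $1$. Thus $\cU$ is connected. Being normal by Lemma~\ref{lem:normal}, it is integral. Then $R/I$ is the intersection of the local rings of $\cU$ in its function field, so it is a normal domain.

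The morphism $\cU\to\operatorname{Spec}R/I$ is dominant, since it is injective on global functions. Hence $\dim R/I\leq\dim\cU=N-c$. On the other hand, Lemma~\ref{lem:sections} and (F4) give $\depth(R/I)_{\mathfrak m}\geq N-c$ for every maximal ideal $\mathfrak m\supseteq I$. So $R/I$ is Cohen--Macaulay of dimension $N-c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose one coordinate $t_i$ of each vector $x_i$, and let $\operatorname{Spec}A$ be the chart of $X_{r,d,n}$ where all $t_i\neq0$. Every such chart contains the configuration in which all points equal $[1:\cdots:1]$. Since $I$ is homogeneous in each $x_i$,
\[
(R/I)_{t_1\cdots t_n}\cong A[t_1^{\pm1},\ldots,t_n^{\pm1}].
\]
By Theorem~\ref{thm:ring}, $A$ is a normal Cohen--Macaulay domain of dimension $N-c-n=b-1+n(r-1)$. The charts cover $X_{r,d,n}$ and have a common point, so $X_{r,d,n}$ is integral. The same argument applies over $\overline{\Bbbk}$, so it is geometrically integral.
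\end{proof}

\section{Smooth points of $X_{r,d,n}$}\label{sec:singularities}

The smoothness criterion of \cite{CMS23} played no role above, but it is now quickly recovered. Lemma~\ref{lem:sections} replaces the construction of a local inverse. The remaining computation is the one in \cite[Section~4.2]{CMS23}.

\begin{corollary}
Let $\bp\in X_{r,d,n}(\Bbbk)$ lie on exactly one hypersurface $S=V(F)$ of degree $d$, and let $\bq$ be the subtuple of those $p_i$ that are singular on $S$. If $\bq$ has a repeated point, then $X_{r,d,n}$ is singular at $\bp$. Otherwise, let $Z_\bq\subseteq\PP^r$ be the reduced scheme supported on $\bq$, with ideal sheaf $I_\bq$. The following are then equivalent:
\begin{enumerate}
\item $X_{r,d,n}$ is smooth at $\bp$;
\item $Z_\bq$ is $d$-normal, that is, $\rH^0(\cO_{\PP^r}(d))\to\rH^0(\cO_{Z_\bq}(d))$ is onto;
\item $I_\bq$ is $(d+1)$-regular, that is, $\rH^i(I_\bq(d+1-i))=0$ for $i>0$;
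\item $\reg I_\bq\leq d+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider the projective morphism $g\colon\cU\to\operatorname{Spec}R/I$. Over the open set where $\bM_{r,d,n}$ has rank $b-1$, its fibers are single points, so it is finite there. Since $g_*\cO_\cU=\cO_{\operatorname{Spec}R/I}$ by Lemma~\ref{lem:sections}, it is an isomorphism there.

Lift $\bp$ to a tuple of vectors $\bx$. Then (1) holds if and only if $\cU$ is smooth at $([F],\bx)$, that is, if and only if the differentials of its $n$ equations are independent. A relation among them is a vector $(\lambda_i)$ with
\[
\lambda_i\nabla F(x_i)=0\ \text{ for all }i,\qquad \sum_i\lambda_ix_i^\alpha=0\ \text{ for all }\alpha.
\]
So (1) says that the columns of $\bM_{r,d,n}(\bp)$ belonging to $\bq$ are independent. This fails if $\bq$ has a repeated point, and it is condition (2) otherwise.

Condition (2) means that $\rH^1(I_\bq(d))=0$. This is equivalent to (3), because $\rH^i(I_\bq(d+1-i))\cong\rH^i(\cO_{\PP^r}(d+1-i))=0$ for $i\geq2$. Finally, (3) and (4) are equivalent because an $m$-regular sheaf is $(m+1)$-regular \cite[Corollary~4.18]{Eis05}.
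\end{proof}

\section{Application to other linear systems}\label{sec:examples}

\begin{proposition}\label{prop:general}
Let $V$ be a space of forms of degree $d\geq1$ in $r+1$ variables, with basis $f_1,\ldots,f_b$, where now $b\geq2$ is arbitrary. Suppose that
\[
\Sigma_V:=\{([F],y)\in\PP(V)\times\Aff^{r+1}\mid F(y)=0,\ \nabla F(y)=0\}
\]
has codimension at least $3$. Then for $n\geq b$ the maximal minors of $(f_j(x_i))_{j,i}$ define a normal Cohen--Macaulay domain of codimension $n-b+1$.
\end{proposition}

\begin{proof}
Section~\ref{sec:proof} uses the monomials in only two places. The first is the bound on the singular locus of $\cU$, which now reads $\dim\Sigma_V+(n-1)r\leq\dim\cU-2$. The second is the linear independence of the maximal minors. This still holds, because the products $f_{j_1}(x_{i_1})\cdots f_{j_b}(x_{i_b})$ with $i_1<\cdots<i_b$ are linearly independent.
\end{proof}

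\begin{example}
Let $V$ be the space of multilinear forms on $\Bbbk^{m_1+1}\times\cdots\times\Bbbk^{m_s+1}$, with $s\geq2$ and all $m_j\geq1$. Write $y=(y_1,\ldots,y_s)$. If no $y_j$ is zero, then $y$ imposes $1+\sum_jm_j\geq3$ independent conditions on $F$. If exactly one $y_j$ is zero, then $y$ lies in a locus of codimension $m_j+1\geq2$ and imposes $m_j+1$ conditions on $F$. If two of the $y_j$ are zero, then $y$ lies in a locus of codimension at least $4$.

So Proposition~\ref{prop:general} applies. The Segre-determinantal rings, shown to be Cohen--Macaulay domains over $\mathbb{C}$ in \cite[Theorem~2.5]{ADK26}, are therefore normal Cohen--Macaulay domains over every field.
\end{example}

\end{document}
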